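\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\ann}{\mathscr{A}}
\newcommand{\bad}{\mathscr{S}}
\newcommand{\ens}{\mathscr{E}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\tJ}{\widetilde{J}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[An elementary proof of localization]{An elementary proof of localization for one-frequency quasi-periodic block Jacobi operators}
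\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of S. Klein's theorem on Anderson localization for analytic one-frequency block Jacobi operators, with a coupling threshold independent of the frequency. The Green's function is estimated by the maximum principle, and resonant frequencies are removed by counting roots of polynomials in one variable. Neither large deviation estimates nor the theory of semi-algebraic sets are used. The non-degeneracy assumption on the hopping matrix is not needed.
\end{abstract}

\maketitle

\section{Introduction and statement}\label{introduction}

The quasi-periodic Schr\"odinger operator on $l^2(\Z)$ is the sum of the discrete Laplacian and a potential $\la f(x+n\om)$, where the phase $x$ and the frequency $\om$ belong to $\T=\R/\Z$. We are concerned with its matrix-valued version, in which the hopping may be quasi-periodic too.

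Let $W,R,F\colon\T\to\Mat_l(\R)$ be real analytic, with $R(x)$ and $F(x)$ symmetric, and write $W_n=W(x+n\om)$, $R_n=R(x+n\om)$, $F_n=F(x+n\om)$. For $\la\in\R$, the formula
\begin{equation}\label{operator}
[H_\la(x)\psi]_n=-\bigl(W_{n+1}\psi_{n+1}+W_n^\top\psi_{n-1}+R_n\psi_n\bigr)+\la F_n\psi_n
\end{equation}
defines a bounded self-adjoint operator on $l^2(\Z,\R^l)$, which we extend to $l^2(\Z,\C^l)$.

\begin{definition}
The function $F$ has \emph{no constant eigenvalues} if there is no $E$ for which $\det[F(x)-E]$ vanishes identically in $x$. \emph{Anderson localization} means that the spectrum is pure point and that every eigenfunction decays exponentially.
\end{definition}

\begin{theorem}\label{main}
Suppose that $F$ has no constant eigenvalues. Then there is a constant $\la_0=\la_0(W,R,F,l)\in(0,\infty)$ with the following property. Given $|\la|>\la_0$ and any $x\in\T$, Anderson localization holds for $H_\la(x)$ for almost every $\om\in\T$. Moreover, for these $\om$ every eigenfunction satisfies
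$$\norm{\psi_n}\le C_\psi\,(\la_0/|\la|)^{|n|/5}\qquad(n\in\Z).$$
\end{theorem}

\begin{remark}
Localization in this setting was proved by S. Klein~\cite{Klein}, who also assumed $\det W\not\equiv0$. His theorem extends those of J. Bourgain and M. Goldstein~\cite{BG} for the scalar operator and of J. Bourgain and S. Jitomirskaya~\cite{BJ} for the band model.

The proof in~\cite{Klein} bounds the minors of the finite volume matrices by a path expansion, and the mean of the logarithm of their determinants by Hardy's convexity theorem. It then invokes a large deviation theorem for subharmonic functions, a bound on the visits of an orbit to a semi-algebraic set, semi-algebraic elimination of frequencies, and a paving lemma.
\end{remark}

\begin{remark}
Later treatments also go through large deviations. W. Jian, Y. Shi and X. Yuan~\cite{JSY} allow long-range hopping. R. Han and W. Schlag~\cite{HS-block} allow several frequencies and, for invertible $W$, assume only that the Lyapunov exponents do not vanish. An exposition of the scalar case is given by W. Schlag~\cite{Schlag}. The recent results of H. Cao, Y. Shi and Z. Zhang~\cite{CSZ} and of X. Li, Z. Wang, J. You and Q. Zhou~\cite{LWYZ} are of a different kind: the operator is scalar, the frequency is fixed, and the coupling threshold depends on it.
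\end{remark}

Our proof follows the poles of the finite volume Green's function in the complexified phase. On a box of size comparable to $N$ there are $O(N)$ poles, and once they are divided out, the maximum principle gives off-diagonal decay (Section~\ref{upper}). The price of this division is at most $C^N$ at one of any $N$ consecutive points of the orbit, unless one of these points is exponentially close to a pole (Section~\ref{lower}). We call the latter event a resonance. A generalized eigenfunction forces a resonance near the origin, which locates its energy. The resonances far from the origin are then governed by one polynomial in two variables, and for almost every frequency there are none (Section~\ref{localization}).

Several of the ingredients are borrowed. Moving the phase to a circle on which the potential dominates is the idea of E. Sorets and T. Spencer~\cite{SS}, used for matrices in~\cite{DK,Klein}. The study of resonances through zeros of determinants and their resultants is due to M. Goldstein and W. Schlag~\cite{GS1,GS2}; see also~\cite{HS-zeros}. Products along an orbit as in Section~\ref{lower} occur in S. Jitomirskaya's work~\cite{J} on the almost Mathieu operator, and we estimate them with a power series of G. H. Hardy and J. E. Littlewood~\cite{HL}. From~\cite{BG} we take the plan of replacing the energy by a finite volume eigenvalue, the truncation of Fourier series, and the counting argument in the second half of the proof of Lemma~\ref{elimination}.

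The simplification comes from three steps that we have not seen in this context: the direct bound on the Green's function in Proposition~\ref{green}, the description of the resonant set by the single inequality~\eqref{bad set}, and the way the energy is located in Section~\ref{proof}. The argument uses both that there is one frequency and that the coupling is large.

\section{An upper bound on Green's functions}\label{upper}

\subsection{Preliminaries}

From now on we regard $W,R,F$ as functions of $z=e^{2\pi ix}$. Fix $r\in(1,2]$ such that they are holomorphic in a neighborhood of $\ann=\{1/r\le|z|\le r\}$, and put
$$\norm{M}_\ann=\max_{z\in\ann}\bigl(\norm{M(z)}+\norm{M'(z)}\bigr).$$
Vectors carry the Euclidean norm and matrices the operator norm.

\begin{lemma}\label{circles}
There is $B\ge1$ such that for every $E\in\R$ one can find $\rho\in(1,r)$ with
$$\norm{(F(z)-E)^{-1}}\le B\qquad\text{for }|z|=\rho\text{ and for }|z|=1/\rho.$$
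\end{lemma}

\begin{proof}
If $|E|\ge\norm{F}_\ann+1$, any $\rho$ gives the bound $1$. For any other $E$, the function $\det[F(z)-E]$ has finitely many zeros in $\ann$, so for some $\rho$ both circles avoid them. The inverse is then bounded on these circles, uniformly for energies near $E$. Finitely many such neighborhoods cover the interval $|E|\le\norm{F}_\ann+1$.
\end{proof}

Define the constants
$$\kappa=25\,lB\,(\norm{F}_\ann+1),\qquad Q=32^\kappa,$$
and let $\ep>0$ be any number such that
\begin{equation}\label{tau}
\tau:=3BQ\ep<1.
\end{equation}
In particular $3\ep\le3B\ep\le\frac12$. The next definition covers both $\la^{-1}H_\la(x)$ and its polynomial approximations.

\begin{definition}
An \emph{admissible family} $J$ is given, for $z\in\ann$ and $|w|=1$, by
$$[J(z,w)\psi]_n=U(zw^{n+1})\psi_{n+1}+U^\top(zw^n)\psi_{n-1}+V(zw^n)\psi_n,$$
where $U,V$ are $l\times l$ matrix functions, holomorphic near $\ann$, with $\norm{U}_\ann<\ep$ and $\norm{V-F}_\ann<\ep$.
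\end{definition}

Let $J_N(z,w)$ be the restriction of $J(z,w)$ to the sites $[-2N,2N]$, a matrix of order $(4N+1)l$. The restriction to $k+[-2N,2N]$ is then $J_N(zw^k,w)$. Estimating the three block diagonals separately gives
\begin{equation}\label{derivative}
\norm{\partial_zJ_N(z,w)}\le\norm{F}_\ann+1.
\end{equation}

\subsection{Statement and proof of the upper bound}

\begin{proposition}\label{green}
Let $J$ be admissible, $|w|=1$, $E\in\R$ and $N\ge1$. There are zeros $\zeta_1,\dots,\zeta_s\in\ann$ of $\det[J_N(\cdot,w)-E]$, possibly repeated, with $0\le s\le\kappa N$, such that the following holds. At every other point $z$ of the unit circle the Green's function $G(z)=(J_N(z,w)-E)^{-1}$ exists, and its $l\times l$ blocks satisfy
$$\norm{G_{n,m}(z)}\le2B\,(3B\ep)^{|n-m|}\prod_{i=1}^s\frac{4}{|z-\zeta_i|}.$$
In particular, $\det[J_N(\cdot,w)-E]\not\equiv0$.
\end{proposition}

\begin{proof}
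Take $\rho$ from Lemma~\ref{circles}, and first let $|z|=\rho^{\pm1}$. Write $J_N-E=D+T$, where $D$ is block diagonal with blocks $F(zw^n)-E$. Then $\norm{D^{-1}}\le B$, while $T$ is block tridiagonal with $\norm{T}\le3\ep$. Hence
$$G=\sum_{j\ge0}(-D^{-1}T)^jD^{-1},$$
and only the terms with $j\ge|n-m|$ contribute to $G_{n,m}$. Thus
\begin{equation}\label{neumann}
\norm{G(z)}\le2B,\quad\norm{G_{n,m}(z)}\le2B(3B\ep)^{|n-m|}\qquad(|z|=\rho^{\pm1}).
\end{equation}

Let $\zeta_1,\dots,\zeta_s$ be all the zeros of the determinant in the annulus $X=\{1/\rho\le|z|\le\rho\}$, listed with multiplicity. By the argument principle, \eqref{derivative} and~\eqref{neumann},
\begin{align*}
s&=\frac1{2\pi i}\oint_{\partial X}\tr\bigl[G\,\partial_zJ_N\bigr]\,dz\\
&\le(\rho+\rho^{-1})\,(4N+1)l\cdot2B\,(\norm{F}_\ann+1)\le\kappa N.
\end{align*}

Put $q(z)=\prod_{i=1}^s\frac{z-\zeta_i}{4}$. Then $|q|\le1$ on $X$, and $qG$ extends holomorphically to $X$ by Cramer's rule. By~\eqref{neumann} and the maximum principle, $\norm{q\,G_{n,m}}\le2B(3B\ep)^{|n-m|}$ on all of $X$.
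\end{proof}

\section{A lower bound on polynomials along orbits}\label{lower}

Let $\norm{\cdot}_\T$ be the distance to the nearest integer. We call $\om$ \emph{Diophantine} if $\inf_{k\ge1}k^2\norm{k\om}_\T>0$. Almost every $\om$ has this property.

\begin{proposition}\label{orbit}
Let $\om$ be Diophantine and $w=e^{2\pi i\om}$. There is $N_0(\om)$ such that the following holds for $N\ge N_0(\om)$. If $|z|=1$ and $\zeta_1,\dots,\zeta_s\in\C$ satisfy $|zw^k-\zeta_i|\ge2^{-N}$ for all $i$ and all $1\le k\le N$, then
$$\max_{1\le k\le N}\ \prod_{i=1}^s|zw^k-\zeta_i|\ge8^{-s}.$$
\end{proposition}

\begin{proof}
Let $\Pi_m=\prod_{k=1}^m|1-w^k|$, with $\Pi_0=1$. Following~\cite{HL}, consider
$$f(u)=\exp\Bigl(\sum_{k\ge1}\frac{u^k}{k(1-w^k)}\Bigr)=\sum_{m\ge0}a_mu^m.$$
By the Diophantine condition, $f$ is holomorphic for $|u|<1$. It satisfies $f(wu)=(1-u)f(u)$, so $(1-w^m)a_m=a_{m-1}$ and $|a_m|=1/\Pi_m$. Since the series converges at $u=2/3$, there is $c_\om>0$ with
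$$\Pi_m\ge c_\om(2/3)^m\qquad(m\ge0).$$

Fix $i$, and let $zw^j$ be a point closest to $\zeta_i$ among $zw,\dots,zw^N$. By the triangle inequality, $|1-w^{k-j}|\le2|zw^k-\zeta_i|$ for $1\le k\le N$. Using this for $k\ne j$ and the hypothesis for $k=j$, we get
$$\prod_{k=1}^N|zw^k-\zeta_i|\ge2^{-N}\,2^{-(N-1)}\,\Pi_{j-1}\Pi_{N-j}\ge c_\om^2\,6^{-N}\ge8^{-N}$$
for $N\ge N_0(\om)$. Now multiply over $i$. The $N$ numbers $\prod_i|zw^k-\zeta_i|$ have product at least $8^{-sN}$, so one of them is at least $8^{-s}$.
\end{proof}

\section{Resonances and the proof of localization}\label{localization}

Fix $x\in\T$. For a frequency $\om$ we write
$$w=e^{2\pi i\om},\qquad z_0=e^{2\pi ix},\qquad z_n=z_0w^n.$$

\subsection{The estimate at a non-resonant site}

\begin{definition}
Let $J$ be admissible and $E\in\R$. A site $n\in\Z$ is \emph{$N$-resonant} for $(J,E)$ if $|z_{n+k}-\zeta|<2^{-N}$ for some $1\le k\le N$ and some zero $\zeta\in\ann$ of $\det[J_N(\cdot,w)-E]$.
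\end{definition}

\begin{proposition}\label{local}
Let $\om$ be Diophantine and $N\ge N_0(\om)$, and suppose that $n$ is not $N$-resonant for $(J,E)$. Let $\psi\colon\Z\to\C^l$ be any sequence and $\phi=(J(z_0,w)-E)\psi$. Then
$$\norm{\psi_n}\le\tfrac23\,\tau^N\max_{|m-n|\le4N}\norm{\psi_m}+6BQ^N\max_{|m-n|\le3N}\norm{\phi_m}.$$
\end{proposition}

\begin{proof}
Apply Proposition~\ref{orbit}, with $z=z_n$, to the zeros given by Proposition~\ref{green}. We obtain $1\le k\le N$ such that
$$\prod_{i=1}^s\frac{4}{|z_{n+k}-\zeta_i|}\le32^s\le Q^N.$$
Hence the restriction of $J(z_0,w)-E$ to $[a,b]=n+k+[-2N,2N]$ has an inverse $G$, and
$$\norm{G_{n,m}}\le2BQ^N(3B\ep)^{|n-m|}\qquad(a\le m\le b).$$
Restricting the equation $(J-E)\psi=\phi$ to $[a,b]$ and applying $G$ gives
$$\psi_n=-G_{n,a}U^\top(z_a)\psi_{a-1}-G_{n,b}U(z_{b+1})\psi_{b+1}+\sum_{m=a}^bG_{n,m}\phi_m.$$
Both $n-a$ and $b-n$ lie between $N$ and $3N$. So each of the first two coefficients has norm at most $2B\ep\,\tau^N\le\frac13\tau^N$. For the last term, use $\sum_m(3B\ep)^{|n-m|}\le3$.
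\end{proof}

\subsection{Elimination of frequencies}

\begin{lemma}\label{elimination}
Let $d,K\ge1$ be integers and $\delta>0$. Let $P(z,w)$ be a polynomial of degree at most $d$ in each variable, with $P(\cdot,w)\not\equiv0$ whenever $|w|=1$. Then for all $\om$ outside a set of measure at most
$$C\,\bigl(d/K+K^4d^2\delta\bigr),$$
every point $z_n$ with $K\le|n|\le3K$ is at distance at least $\delta$ from the roots of $P(\cdot,w)$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Expand $P(z+u,w)=\sum_{j=0}^dp_j(z,w)u^j$. Let $\bad$ be the set of $(\theta,\om)\in\T^2$ such that
\begin{equation}\label{bad set}
|p_0|^2\le\sum_{j=1}^d(2\delta)^{2j}|p_j|^2\qquad\text{at }(z,w)=(z_0e^{2\pi i\theta},e^{2\pi i\om}).
\end{equation}
This set has three properties.

\smallskip
(i) \emph{If $P(\cdot,w)$ has a root within $\delta$ of $z$, then $(\theta,\om)\in\bad$.} Indeed, in this case $|p_0|\le\sum_{j\ge1}2^{-j}(2\delta)^j|p_j|$, and~\eqref{bad set} follows by Cauchy--Schwarz.

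\smallskip
(ii) \emph{$\meas(\bad)\le4d^2\delta$.} Suppose that all roots $\zeta$ of $P(\cdot,w)$ satisfy $|z-\zeta|\ge4d\delta$. Then $p_0\ne0$, and the factorization $P(z+u,w)=p_0\prod_\zeta\bigl(1+\frac{u}{z-\zeta}\bigr)$ gives
$$|p_j|\le\binom dj(4d\delta)^{-j}|p_0|\le(4\delta)^{-j}|p_0|.$$
The right side of~\eqref{bad set} is then at most $|p_0|^2/3$, so~\eqref{bad set} fails. Thus for fixed $\om$, \eqref{bad set} confines $z$ to at most $d$ discs of radius $4d\delta$. Each disc accounts for a set of $\theta$ of measure at most $4d\delta$.

\smallskip
(iii) \emph{Each section $\bad_\theta=\{\om\colon(\theta,\om)\in\bad\}$ is a union of at most $2d$ arcs}, where points and the whole circle count as arcs. Indeed, $\bad_\theta$ is the set where a real trigonometric polynomial in $\om$ of degree at most $d$ is nonnegative.

\smallskip
By (i), it suffices to bound the measure of
$$\Omega=\{\om\colon(n\om,\om)\in\bad\text{ for some }K\le|n|\le3K\}.$$
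We count as in~\cite[Lemma 6.1]{BG}. Let $\nu(\theta)$ be the number of pairs $(n,\om)$ with $K\le|n|\le3K$, $\om\in\bad_\theta$ and $n\om=\theta$ in $\T$. The substitution $\theta=n\om$, made for each $n$, gives
$$\meas(\Omega)\le\frac1K\int_\T\nu(\theta)\,d\theta.$$

We always have $\nu(\theta)\le2\sum_{n=K}^{3K}n\le12K^2$. Outside a set of $\theta$ of measure at most $12K^{-2}$, we have $\norm{j\theta}_\T\ge K^{-3}$ for all $1\le j\le6K$. For such $\theta$, consider two distinct pairs $(n,\om)$ and $(n',\om')$ counted by $\nu(\theta)$. If $n=n'$, then $\norm{\om-\om'}_\T\ge1/(3K)$. If $n\ne n'$, then $nn'(\om-\om')=(n'-n)\theta$ in $\T$, so $\norm{\om-\om'}_\T\ge1/(9K^5)$. By (iii), it follows that $\nu(\theta)\le2d+9K^5\meas(\bad_\theta)$. Together with (ii), this gives
\[
\int_\T\nu(\theta)\,d\theta\le144+2d+36K^5d^2\delta.\qedhere
\]
\end{proof}

\subsection{The proof of localization}\label{proof}

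We need the standard Sch'nol--Simon theorem (see~\cite{Simon}). We recall its proof, to make clear that the hopping matrices may be singular.

\begin{lemma}\label{schnol}
Let $H$ be a bounded self-adjoint block tridiagonal operator on $l^2(\Z,\C^l)$. If for every $E\in\R$ all polynomially bounded solutions of $H\psi=E\psi$ are square summable, then $H$ has pure point spectrum.
\end{lemma}

\begin{proof}
Index the standard basis by $\alpha=(n,i)$ and put $c_\alpha=(1+|n|)^{-2}$. Let $\mu_{\alpha\beta}$ be the matrix entries of the spectral resolution of $H$, and let $\mu=\sum_\alpha c_\alpha\mu_{\alpha\alpha}$. By Cauchy--Schwarz, $\mu_{\alpha\beta}$ has a density $f_{\alpha\beta}$ with respect to $\mu$, and $|f_{\alpha\beta}|\le(c_\alpha c_\beta)^{-1/2}$. For $\mu$-almost every $E$,
$$\sum_\gamma H_{\alpha\gamma}f_{\gamma\beta}(E)=Ef_{\alpha\beta}(E)\ \text{ for all }\alpha,\beta,\qquad\sum_\alpha c_\alpha f_{\alpha\alpha}(E)=1.$$
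So some column of $(f_{\alpha\beta}(E))$ is a nonzero polynomially bounded solution, and by assumption $E$ is an eigenvalue. Hence $\mu$, and with it the spectral resolution, is carried by a countable set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\la_0=3BQ\,(\norm{W}_\ann+\norm{R}_\ann+1)$. Given $|\la|>\la_0$, let $\ep=(\norm{W}_\ann+\norm{R}_\ann+1)/|\la|$, so that~\eqref{tau} holds with $\tau=\la_0/|\la|$. The family $J$ with $U=-W/\la$ and $V=F-R/\la$ is admissible, and
$$J(z_0,w)=\la^{-1}H_\la(x).$$
Implied constants below do not depend on $N$ or on the site.

\medskip
\emph{Step 1: choosing the frequency.}
For each $N$, let $\tJ$ be the family obtained by keeping only the powers $z^j$ with $|j|\le N^2$ in the Laurent series of $U$ and $V$; we suppress its dependence on $N$. The truncation changes $U$ and $V$ by $O(e^{-cN^2})$ in the norm $\norm{\cdot}_\ann$, for some $c\in(0,\log2)$. Hence $\tJ$ is admissible for large $N$. Moreover, $\tJ(z,w)$ is real and symmetric when $|z|=|w|=1$.

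Let $\ens_N(\om)$ be the list, with multiplicities, of the eigenvalues of the matrices $\tJ_{N^2}(z_k,w)$ with $|k|\le2N^2$. These eigenvalues are real. Diagonalizing the second tensor factor shows that
\begin{multline}\label{resultant}
\prod_{|k|\le2N^2}\det\bigl[\tJ_N(z,w)\otimes I-I\otimes\tJ_{N^2}(z_0w^k,w)\bigr]\\
=\prod_{E'\in\ens_N(\om)}\det\bigl[\tJ_N(z,w)-E'\bigr].
\end{multline}
On the left there are $O(N^2)$ determinants of order $O(N^3)$, whose entries are Laurent polynomials in $(z,w)$ with exponents $O(N^4)$. Multiplying by a monomial, we obtain a polynomial $P_N(z,w)$ of degree $O(N^9)$. By Proposition~\ref{green}, applied to the factors on the right, $P_N(\cdot,w)\not\equiv0$ whenever $|w|=1$.

Apply Lemma~\ref{elimination} to $P_N$ with $K=N^{11}$ and $\delta=2^{-N}$. The exceptional set has measure $O(N^{-2})$. By Borel--Cantelli, almost every $\om$ is Diophantine and belongs to only finitely many of these sets. Fix such an $\om$. Then for all large $N$,
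\begin{equation}\label{no resonance}
\begin{gathered}
\text{no site $n$ with }2N^{11}\le|n|<2(N+1)^{11}\text{ is $N$-resonant}\\
\text{for any pair }(\tJ,E')\text{ with }E'\in\ens_N(\om).
\end{gathered}
\end{equation}
This follows from~\eqref{resultant}, since $K\le|n+k|\le3K$ for such $n$ and $1\le k\le N$.

\medskip
\emph{Step 2: locating the energy.}
Let $E\in\R$ and let $\psi\ne0$ be a polynomially bounded solution of $J(z_0,w)\psi=E\psi$. Choose $n_0$ with $\psi_{n_0}\ne0$. For all large $N$, the site $n_0$ is $N^2$-resonant for $(J,E)$. Otherwise Proposition~\ref{local}, with $\phi=0$, would give
$$\norm{\psi_{n_0}}\le\tau^{N^2}\max_{|m-n_0|\le4N^2}\norm{\psi_m},$$
and the right side tends to zero.

So for large $N$ there are $|k|\le2N^2$ and $\zeta$ with $|\zeta-z_k|<2^{-N^2}$ such that $E$ is an eigenvalue of $J_{N^2}(\zeta,w)$. Let $v$ be a corresponding unit eigenvector. By~\eqref{derivative} and the bound on the truncation error,
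$$\norm{(\tJ_{N^2}(z_k,w)-E)v}\le\norm{\tJ_{N^2}(z_k,w)-J_{N^2}(\zeta,w)}=O(e^{-cN^2}).$$
Since $\tJ_{N^2}(z_k,w)$ is self-adjoint, there is $E_N\in\ens_N(\om)$ with
$$|E-E_N|=O(e^{-cN^2}).$$

\medskip
\emph{Step 3: exponential decay.}
With the operators taken at $(z_0,w)$, let
$$\phi=(\tJ-E_N)\psi=(\tJ-J)\psi+(E-E_N)\psi.$$
Then $\norm{\phi_m}\le O(e^{-cN^2})\max_{|j-m|\le1}\norm{\psi_j}$. For large $|n|$, define $N$ by $2N^{11}\le|n|<2(N+1)^{11}$. By~\eqref{no resonance}, Proposition~\ref{local} applies to $(\tJ,E_N)$ at the site $n$; recall that its threshold $N_0$ depends only on $\om$. Since $Q^Ne^{-cN^2}=o(\tau^N)$, there is $n_1$ such that
\begin{equation}\label{contraction}
\norm{\psi_n}\le\tau^N\max_{|m-n|\le4N}\norm{\psi_m}\qquad\text{for }|n|\ge n_1,
\end{equation}
where $N=N(n)\ge1$.

Fix $p\in\Z$ and let $g(m)=\tau^{|m-p|/5}\norm{\psi_m}$. This function tends to zero at infinity, so it attains a positive maximum at some site $n$. If $|n|\ge n_1$, then~\eqref{contraction} gives
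$$g(n)\le\tau^N\,\tau^{-4N/5}\max_{|m-n|\le4N}g(m)\le\tau^{N/5}g(n),$$
which is impossible. Hence $|n|<n_1$, and
$$\norm{\psi_p}=g(p)\le g(n)\le\tau^{(|p|-n_1)/5}\max_{|m|<n_1}\norm{\psi_m}.$$

Thus at every real energy, every polynomially bounded solution decays at the rate stated in the theorem. In particular every eigenfunction does, and by Lemma~\ref{schnol} the spectrum is pure point.
\end{proof}

\end{document}
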